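# Discrete sine-Gordon kinks on star graphs: A sharp speed threshold for reflectionless transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete sine-Gordon equation on a star of $N$ chains whose couplings obey the sum rule $\sqrt{a_1}=\sum_{j\ge2}\sqrt{a_j}$. For large $a_1$ we prove that the continuum kink describes the passage through the vertex, with vanishing reflection, when its speed $v$ keeps $v\ln a_1$ above $\pi(\sqrt3-1)/2$. If the outgoing couplings are not all equal, this constant is sharp: below it the outgoing kinks lose synchrony by an amount of order one. We also find the leading term of the reflection coefficient at fixed speed, and show that sufficiently slow kinks never cross.

## I. Introduction

Branched Josephson lines have long been considered as devices for splitting and routing fluxons [1]. Their operation depends on what a sine-Gordon kink does at a vertex, a question studied numerically in Refs. [2,3]. For continuous bonds, Sobirov et al. [4] found a sum rule under which the kink crosses without reflection. A similar rule holds for the integrable Ablowitz–Ladik lattice [5].

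Akramov, Yusupov, Askerzade and Matrasulov [6] introduced vertex conditions for the discrete sine-Gordon (DSG) equation. They proposed that, under the sum rule, the continuum kink is an exact reflectionless solution at every speed. That kink does not solve the lattice equation (Sec. II), so the question is when it approximates a lattice solution. Continuum limits are known for Klein–Gordon lattices without vertices [7], but we know of no rigorous result for this scattering problem.

In this paper we answer the question for strong coupling, on stars with any number of bonds. Once the kink centre has passed the vertex, the relative position of the outgoing kinks is temporarily unstable. Unequal lattice spacings excite this mode at order $1/a_1$, and the passage amplifies it by about $e^{\Theta/v}$, where

$$\Theta=\frac{\pi(\sqrt3-1)}2 .$$

This gives the threshold $v\sim\Theta/\ln a_1$, which we prove from both sides.

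Several ingredients have precedents. Unstable static sine-Gordon profiles at a vertex of this type were found by Angulo Pava and Plaza [8]. An explicit unstable eigenvalue for shifted solitons on balanced stars was found for the nonlinear Schrödinger equation by Kairzhan and Pelinovsky [9]. Slow passage through a bifurcation is treated in Ref. [10], and first-order emission from a point defect in Ref. [11]. We also use localized conservation laws in the manner of Ref. [12] and the energy method for kinks of Ref. [13].

Section II collects facts about the kink on a line and a half-line. Section III states the results and proves transmission. Section IV treats slower kinks, and Sec. V concludes.

## II. The kink on a line

Consider the chain

$$\ddot u_n-a(u_{n+1}-2u_n+u_{n-1})+\sin u_n=0 \tag{1}$$

with spacing $h=a^{-1/2}$ in the coordinate $x=nh$. The continuum kink is

$$K=K_0(\theta),\qquad K_0(\theta)=4\arctan e^\theta,\qquad \theta=\gamma(x-vt),\qquad \gamma=(1-v^2)^{-1/2}.$$

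It never solves Eq. (1). Its tail $4e^\theta$ would require $\gamma^2=2(\cosh\gamma h-1)/h^2$, and the right side is strictly larger.

Put $V=\cos K=1-2\operatorname{sech}^2\theta$ and $\mathcal L=\partial_t^2-\partial_x^2+V$. Since $\mathcal LK_{xx}=K_x^2\sin K$, the corrected profile $K-h^2K_{xx}/24$ leaves in Eq. (1) the residual $-h^2g+O(h^4)$, where

$$g=\tfrac1{24}\left(2K_{xxxx}+K_x^2\sin K\right).$$

Its difference quotient across a link equals $K_x$ at the midpoint, up to $O(h^4)$.

We have $K_0'=2\operatorname{sech}$, $K_0''=\sin K_0$, $K_0''(0)=0$ and $K_0'''(0)=-2$. Integration by parts gives $\int_0^\infty K_0''''K_0'=4$ and $\int_0^\infty K_0'^3K_0''=-4$. Hence

$$m:=\int_0^\infty g|_{v=0}\operatorname{sech}x\,dx=\frac1{12}. \tag{2}$$

On the line, $-\partial_\theta^2+V$ has spectrum $\{0\}\cup[1,\infty)$ and zero mode $\operatorname{sech}\theta$. With $\partial_\theta=\gamma(\partial_x+v\partial_t)$, the classical Darboux identity reads

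$$\mathcal L\,(\partial_\theta-\tanh\theta)=(\partial_\theta-\tanh\theta)(\partial_t^2-\partial_x^2+1). \tag{3}$$

**Lemma 1.** Let $\mathcal A_\xi=-\partial_y^2+1-2\operatorname{sech}^2(y-\xi)$ on $y>0$, with the Neumann condition. Its spectrum consists of $[1,\infty)$ and one simple eigenvalue

$$\lambda(\xi)=1-\kappa^2=-\frac{\tanh\xi\,\operatorname{sech}^2\xi}{\kappa},\qquad \kappa=\frac{\tanh\xi+\sqrt{4-3\tanh^2\xi}}2 .$$

For $\xi\ge0$ the positive normalized eigenfunction obeys $|\varphi_\xi|+|\varphi_\xi'|\le Ce^{-|y-\xi|}$. The rate $\sigma=\sqrt{\max(-\lambda,0)}$ satisfies $\int_0^\infty\sigma\,d\xi=\Theta$.

*Proof.* The decaying solution at energy $1-\kappa^2$, $\kappa>0$, is $e^{-\kappa(y-\xi)}[\kappa+\tanh(y-\xi)]$. The Neumann condition becomes $\kappa^2-\kappa\tanh\xi=\operatorname{sech}^2\xi$, which has exactly one positive root. The bound follows from $0\le\kappa-1\le Ce^{-2\xi}$ and $1+\tanh z\le2e^{2z}$.

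Set $s=\kappa^{-1}\tanh\xi$, so that $\kappa^{-2}=1-s+s^2$, and then $s=z^2/(1+z^2)$. This gives

$$\int_0^\infty\!\sigma\,d\xi=\int_0^1\!\sqrt{\frac s{1-s}}\,\frac{(1-s/2)\,ds}{1-s+s^2}=\int_0^\infty\!\left[\frac{1+2z^2}{1+z^2+z^4}-\frac1{1+z^2}\right]dz=\frac{\sqrt3\,\pi}2-\frac\pi2.\qquad\square$$

## III. The DSG equation on a star graph

### A. Model and results

Bond 1 has sites $n\le-1$, and bonds $j=2,\dots,N$ have sites $n\ge0$, with $N\ge3$. Bond $j$ carries Eq. (1) with coupling $a_j$. The common on-site coefficient required in Ref. [6] has been scaled to one. Write

$$a=a_1,\qquad h=a^{-1/2},\qquad p_j=\sqrt{a_j/a},\qquad h_j=h/p_j,\qquad x_{j,n}=(n+\tfrac12)h_j .$$

Functions of $x$ are identified with their values at these sites.

For $n\ne0$ let $(\nabla u)_{j,n}=(u_{j,n}-u_{j,n-1})/h_j$. Eliminating the virtual sites from the vertex conditions of Ref. [6] gives the same value on every bond for $n=0$:

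$$(\nabla u)_{j,0}=J[u]:=\frac1h\Big(\sum_{j\ge2}p_ju_{j,0}-u_{1,-1}\Big).$$

The equation of motion is

$$\ddot u+A_hu+\sin u=0,\qquad (A_hu)_{j,n}=-\frac{(\nabla u)_{j,n+1}-(\nabla u)_{j,n}}{h_j}. \tag{4}$$

For the product $\langle u,w\rangle=h\sum_{j,n}u_{j,n}w_{j,n}$, the operator $A_h$ is symmetric, with quadratic form

$$B(w)=h\sum_{j,\,n\ne0}(\nabla w)_{j,n}^2+hJ[w]^2 .$$

Put $\|w\|_1^2=B(w)+\|w\|^2$ and $\mathcal N(w)=\|w\|_1+\|\dot w\|$. Then $\|w\|_\infty\le C\|w\|_1$. Solutions are global and conserve

$$E=\tfrac12\|\dot u\|^2+\mathcal V(u),\qquad \mathcal V(u)=\tfrac12B(u)+h\sum(1-\cos u).$$

We keep the $p_j$ fixed and let $a\to\infty$. Complete passage of a kink changes all phases next to the vertex by the same amount $\pm2\pi+o(1)$, while $|hJ|\le\sqrt{2hE}\to0$. The sum rule

$$\sum_{j\ge2}p_j=1$$

is therefore necessary, and we assume it from now on.

Let $u$ solve Eq. (4) with $(u,\dot u)=(K,K_t)$ at $t=-T$. As in Ref. [6], the reflection coefficient is $R=E_1(T)/E_1(-T)$, where $E_1$ is the energy of the sites and links within bond 1. Fix $\delta\in(0,\frac12)$, put $\ell=\ln a$, and assume

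$$\delta/\ell\le v\le1-\delta,\qquad 2\ell/v\le T\le\exp(\ell^{2/3}). \tag{5}$$

The tail of $K$ at the vertex is then $O(h^4)$ at $t=\pm T$.

Constants may depend on $\delta$ and the $p_j$, and $a$ is always sufficiently large. The symbol $\Lambda$ denotes $\exp(C\ell^{2/3})=a^{o(1)}$, with $C$ varying from line to line. It absorbs powers of $T$ and $1/v$.

**Theorem 1 (transmission).** Assume (5) and $v\ln a\ge\Theta+\delta$. Then

$$\sup_{|t|\le T}\|u-K\|_\infty+\sqrt R\le\Lambda\left(a^{-1/2}+a^{-1}e^{\Theta/(\gamma v)}\right)\longrightarrow0 . \tag{6}$$

If $a_2=\dots=a_N$, the bound $\Lambda a^{-1/2}$ holds throughout the range (5). For any fixed $v$, with $\omega=\sqrt{1+k^2}$,

$$\lim_{a\to\infty}aR=\frac{\pi(N-2)^2}{128\,\gamma v^6}\int_0^\infty(\omega+vk)^2\operatorname{sech}^2\frac{\pi\omega}{2\gamma v}\,dk>0 . \tag{7}$$

Let $u_j(t,x)$ be the piecewise linear interpolant on bond $j$, taken constant between the vertex and the nearest site.

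**Theorem 2 (sharpness).** Assume (5) and $v\ln a\le\Theta-\delta$, and let $a_2,\dots,a_N$ be not all equal. There are $c_0>0$, independent of $a$, $v$ and $T$, and a time $t_*\in(0,T)$ such that

$$\max_{i,j\ge2}\ \sup_{x\ge0}|u_i(t_*,x)-u_j(t_*,x)|\ge c_0,\qquad \int_0^{vt_*}\sigma\,d\xi=v\ln a+O(\ell^{-1/3}).$$

In particular, $u(t_*)$ is close neither to $K$ nor to any translate of it.

**Theorem 3 (blocking).** In place of (5), assume $vT\ge2\ell$ and $v^2\le(1-\delta)(N-2)/(4\sqrt a)$. There is $c_1>0$ such that, for all times,

$$\|u(t)-K_0(\cdot-X(t))\|_\infty\le Ca^{-1/4}\qquad\text{with}\quad X(t)\le-c_1 .$$

### B. Approximate solution

Call a function *regular* if it is smooth up to $x=0$ from each side and each of its derivatives is $O(\Lambda)$ in $L^2(\mathbb R_\pm)$, uniformly in time. Square brackets denote the jump at $x=0$. Fix a smooth compactly supported $\zeta$ equal to one near zero.

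Put $b=\gamma v$, and let $G$ be the retarded solution of

$$G_{tt}-G_{xx}+G=\operatorname{sech}(bt)\,\delta_0(x),$$

where $\delta_0$ is the Dirac mass. Define

$$U_1=\frac{N-2}{2v^2}\Big\{(\partial_\theta-\tanh\theta)G+\frac{1-b^2}\gamma\operatorname{sech}\theta\;\mathbf 1_{x>0}\Big\}. \tag{8}$$

By Eq. (3), $\mathcal LU_1=0$ for $x\ne0$. From $[G]=[G_{xx}]=0$ and $[G_x]=-\operatorname{sech}bt$ we obtain

$$[\partial_xU_1]=0,\qquad [U_1]=-\tfrac{N-2}2K_x(t,0).$$

The function $G+\frac12|x|\zeta\operatorname{sech}bt$ solves the free equation with an $L^2$ source whose time derivatives are all $O(\operatorname{sech}bt)$. The energy estimate shows that $U_1$ is regular, and that it is $O(\Lambda h^4)$ for $t\le-T+1$.

Next let

$$\bar p=\sum_{j\ge2}p_j^{-1},\qquad d_1=0,\qquad d_j=p_j^{-2}-\bar p\quad(j\ge2).$$

Then $\sum p_jd_j=0$, and $d=0$ exactly when the outgoing couplings coincide.

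Choose a smooth cutoff $\vartheta$ that vanishes on $\{t\le-T+\frac12,\ x\ge-1\}$ and equals one when $t\ge-T+1$ or $x\le-2$. It makes the following problem compatible at the initial time, and changes its data only by $O(\Lambda h^4)$:

$$\mathcal LU_2=\vartheta\left\{(\mathbf 1_{x<0}+\bar p\,\mathbf 1_{x>0})g+\tfrac12U_1^2\sin K\right\}\qquad(x\neq0),$$

$$[\partial_xU_2]=0,\qquad [U_2]=-\vartheta\left(\tfrac{N-2}2\partial_xU_1+\tfrac{\bar p-1}{12}K_{xx}\right)\Big|_{x=0},$$

with $(U_2,\partial_tU_2)=\vartheta\,(K_{xx},K_{xxt})/24$ at $t=-T$.

The function $U_2$ is regular. Indeed, subtracting $[U_2]\zeta\mathbf 1_{x>0}$ gives a problem $\mathcal LZ=f$ on the line, for which

$$\frac d{dt}\Big(\|Z_t+vZ_x\|^2+\int(\gamma^{-2}Z_x^2+VZ^2)\,dx\Big)=2\langle f,Z_t+vZ_x\rangle .$$

The integral is nonnegative, and $\frac d{dt}\|Z\|\le\|Z_t+vZ_x\|$. So the energy norm loses only a power of $T$. We apply this successively to the time derivatives of $Z$ and recover the space derivatives from the equation.

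Now put $W=K+hU_1+h^2U_2$ and

$$\bar U_j=W-\frac{h_j^2}{24}K_{xx}+h^3\alpha(t)\zeta\,\mathbf 1_{j=1},$$

where $\alpha$ is fixed by the requirement $J[\bar U]=W_x(t,0)$. Without the last term, Taylor's formula gives

$$hJ=[W]+\frac{Nh}2W_x+\frac{h^2(\bar p-1)}{12}K_{xx}+O(\Lambda h^3)=hW_x+O(\Lambda h^3)$$

at $x=0$, and likewise for time derivatives. Hence $\alpha,\dot\alpha,\ddot\alpha=O(\Lambda)$.

Away from the vertex, the residual of $\bar U$ in Eq. (4) is $-h^2dg+O(\Lambda h^3)$. If $\bar U_j$ is extended smoothly across zero, its difference quotient there is $W_x(t,0)+O(\Lambda h^3)$. Replacing this quotient by $J[\bar U]$ costs $O(\Lambda h^2)$ at $N$ sites, and so $O(\Lambda h^{5/2})$ in norm. Therefore $w=u-\bar U$ satisfies

$$\ddot w+A_hw+\sin(\bar U+w)-\sin\bar U=h^2dg+O(\Lambda h^{5/2}),\qquad \mathcal N(w(-T))\le\Lambda h^{5/2}, \tag{9}$$

with the remainder measured in $\|\cdot\|$.

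### C. Growth of perturbations

For $V=1-2\operatorname{sech}^2(\gamma x-\xi)$ put $Q(w)=\gamma^{-2}B(w)+\langle Vw,w\rangle$. Let $\|w\|_{\rm loc}^2$ be the part of $\|w\|_1^2$ from the sites and ordinary links with $\gamma|x|\le2+|\xi|/2$.

Choose vectors $e^i=(e^i_j)_{j\ge2}$, $i=1,\dots,N-2$, orthonormal for the weights $p_j$ and satisfying $\sum_jp_je^i_j=0$. Let $\psi^i$ equal $e^i_j\varphi_\xi(x)$ on bond $j\ge2$ and zero on bond 1. Put $q^i=\langle w,\psi^i\rangle$.

**Lemma 2.** With $\sigma=\sigma(\xi)$:

(a) $Q(w)+\sigma^2\|w\|^2\ge-C\sqrt h\,\|w\|^2$.

(b) $\|w\|_{\rm loc}^2\le C\big(Q(w)+\sigma^2\|w\|^2\big)+Ce^{-|\xi|}\|w\|^2+C\sqrt h\,\|w\|_1^2$.

(c) If $\gamma=1$ and $\xi>0$, then $Q(w)+\sigma^2|q|^2\ge-C\sqrt h\,\|w\|^2$.

(d) If $\gamma=1$, $\xi\le-c_1<0$ and $\langle w,\operatorname{sech}(x-\xi)\rangle=0$, then $Q(w)\ge c\|w\|_1^2$, with $c>0$ depending on $c_1$.

*Proof.* Interpolate $w$ and add $hJ[w]\zeta$ on bond 1. The resulting function $f$ obeys $f_1(0)=\sum_{j\ge2}p_jf_j(0)$. Since $h|J|\le\sqrt h\|w\|_1$, each quadratic expression above equals its continuum version, with measure $p_jdx$, up to $O(\sqrt h)\|w\|_1^2$. The only exception is the vertex term of $Q$, which is nonnegative. The errors in (a), (c) and (d) are absorbed using $\|w\|_1^2\le C(Q(w)+2\|w\|^2)$. It thus suffices to treat $f$.

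Let $f^s$ equal $f_1$ for $x<0$ and $\sum_{j\ge2}p_jf_j$ for $x>0$. This synchronous part belongs to $H^1(\mathbb R)$. The transverse parts $f_j-f^s$ are unconstrained at the vertex. The form splits orthogonally into that of the line operator and $N-2$ copies of that of $\mathcal A_\xi$. Lemma 1 now gives (a), (c) and (d).

Statement (b) is immediate for $|\xi|\le1$. For $|\xi|\ge1$, separate the eigenfunctions with nonpositive eigenvalues. Their squared $H^1$ norms on the local region are $O(e^{-|\xi|})$. On their complement the form is uniformly coercive in $H^1$. $\square$

Define $\Phi(t)=\int_{-\infty}^t\sigma(\gamma vs)\,ds$. It vanishes for $t\le0$ and increases to $\Theta/(\gamma v)$.

**Lemma 3.** Let $\ddot w+A_hw+Vw=F$ on $[-T,t]$, with $t\le T$ and $\|F\|\le F_0+T^{-2}\|w\|$ for a constant $F_0$. Then

$$\mathcal N(w(t))\le\Lambda e^{\Phi(t)}\big(\mathcal N(w(-T))+F_0\big).$$

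*Proof.* Put

$$\xi=\gamma vt,\qquad \rho=1+|\xi|/2,\qquad \mu=v^{1/3}e^{-|\xi|/3}+T^{-1},\qquad \nu^2=\sigma^2+\mu^2 .$$

Let $\chi=\chi_0(\gamma|x|/\rho)$, where $\chi_0$ increases smoothly from 0 on $[0,\frac12]$ to 1 on $[1,\infty)$. Let $D$ be the centred difference and $\eta=\dot w+v\chi Dw$. Consider

$$\mathcal E=\|\dot w\|^2+B(w)+\langle Vw,w\rangle+2v\langle\chi\dot w,Dw\rangle+2\nu^2\|w\|^2 .$$

Since $\|\chi Dw\|^2\le B(w)$, we have $\mathcal E\ge\|\eta\|^2+Q(w)+2\nu^2\|w\|^2$. Lemma 2 and $\sqrt h\ll T^{-2}$ give

$$\mathcal E\ge\|\eta\|^2+\nu^2\|w\|^2,\qquad cT^{-2}\mathcal N^2\le\mathcal E\le C\mathcal N^2,$$

$$I:=\|\eta\|^2+\|w\|_{\rm loc}^2\le C(1+e^{-|\xi|}\mu^{-2})\,\mathcal E .$$

For a weight $f$ vanishing near the vertex, summation by parts yields

$$\langle fw,Dw\rangle=-\frac h2\sum(\nabla f)_nw_nw_{n-1},\qquad \langle fA_hw,Dw\rangle=\frac h2\sum(\nabla f)_n(\nabla w)_n^2 .$$

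We apply these identities with $f=\chi$ and $f=\chi V$, and the first one also to $\dot w$. All terms containing a derivative of $\chi$ are $O(v/\rho)I$, so

$$\dot{\mathcal E}=2\langle F,\eta\rangle+4\nu^2\langle w,\eta\rangle+2(\nu^2)^{\cdot}\|w\|^2+\langle(V_t+v\chi V_x)w,w\rangle+O(v/\rho)I+O(h)\|w\|_1^2 .$$

The function $V_t+v\chi V_x=-v(1-\chi)V_x$ is supported in the local region and is $O(v/\rho)$. Also $4\nu^2\langle w,\eta\rangle\le2\nu\mathcal E$ and $|(\sigma^2)^\cdot|\le Cve^{-2|\xi|}$. Hence

$$\frac d{dt}\sqrt{\mathcal E}\le\sigma\sqrt{\mathcal E}+C\Big(\mu+\frac v\rho+\frac{ve^{-|\xi|}}{\mu^2}+\frac{|\dot\mu|}\mu+hT^2\Big)\sqrt{\mathcal E}+F_0 .$$

The integral of the bracket over $[-T,T]$ is $O(v^{-2/3}+\ln T)=O(\ell^{2/3})$. Gronwall's inequality completes the proof. $\square$

### D. Proof of Theorem 1

We have

$$\|\sin(\bar U+w)-\sin\bar U-Vw\|\le(\Lambda h+\|w\|_\infty)\|w\| .$$

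Lemma 3 therefore applies to Eq. (9) while $\|w\|_\infty\le T^{-2}/2$. Since $h^2=e^{-\ell}$, a continuity argument gives, for a suitable $C_0$,

$$\mathcal N(w(t))\le\Lambda h^2e^{\Phi(t)}\qquad\text{whenever }\ \Phi(t)\le\ell-C_0\ell^{2/3}. \tag{10}$$

If $v\ell\ge\Theta+\delta$, this covers all of $[-T,T]$. On each bond $\bar U-K$ is $h$ times a regular function, and $K(T)=O(h^4)$ on bond 1. Together with $E_1(-T)=8\gamma+o(1)$, this proves (6).

For equal outgoing couplings, $w$ has no transverse part. Lemmas 2 and 3 then hold with $\sigma=0$, which proves the second assertion.

For fixed $v$, Eq. (10) gives

$$E_1(T)=\frac{h^2}2\int_{-\infty}^0\big((\partial_tU_1)^2+(\partial_xU_1)^2+U_1^2\big)\Big|_{t=T}dx+O(\Lambda h^3).$$

The difference $G(t,x)-G(-t,x)$ is a free wave with spatial Fourier transform $\frac{\pi}{b\omega}\operatorname{sech}(\frac{\pi\omega}{2b})\sin\omega t$. As $t\to\infty$, both $G(-t,\cdot)$ and the function $1+\tanh\theta$ on $x<0$ decay exponentially. By Eq. (8), $U_1$ on $x<0$ therefore approaches, in energy norm, the free wave

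$$\operatorname{Re}\frac1{2\pi}\int f(k)e^{i(kx-\omega t)}dk,\qquad |f|=\frac{N-2}{2v^2}\,\gamma(\omega-vk)\,\frac\pi{b\omega}\operatorname{sech}\frac{\pi\omega}{2b}.$$

Here we used $|1+i\gamma(k-v\omega)|=\gamma(\omega-vk)$.

The group velocity has the sign of $k$. Approximating $f$ by smooth functions supported away from zero and integrating by parts in $k$, we see that the energy on $x<0$ tends to $\frac1{4\pi}\int_{k<0}\omega^2|f|^2dk$. Division by $8\gamma$ gives (7). $\square$

## IV. Extending to slower kinks

### A. Excitation of the unstable mode

Assume the hypotheses of Theorem 2. Put $X=vt$, $\varepsilon=v^{1/3}$ and $\tau=\varepsilon t$, so that $X=\varepsilon^2\tau$. Fix $M>0$ and let $t_1=M/\varepsilon$.

Let $\mathcal A(t)=-\partial_x^2+V$ on $x>0$, with the Neumann condition. It differs from $\mathcal A_X$ by $O(v^2)$ in norm. Define $Y$ by

$$Y_{tt}+\mathcal A(t)Y=\vartheta g,$$

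with zero data at $t=-T$. For $t\le0$,

$$\mathcal A(t)\ge\lambda(\gamma X)\ge c\min(|X|,1),\qquad \dot{\mathcal A}(t)=V_t\le0 . \tag{11}$$

The energy estimate thus loses only powers of $T$ up to $t=0$. On $[0,t_1]$ it loses a factor $e^{Ct_1}\le\Lambda$. Applying it also to time derivatives shows that $Y$ is regular on $[-T,t_1]$.

Since $Y_x(t,0)=0$ and $\sum p_jd_j=0$, we have $J[dY]=O(\Lambda h)$. Hence

$$(\partial_t^2+A_h+V)(h^2dY)=h^2dg+O(\Lambda h^{5/2}).$$

As $\Phi(t_1)=O(1)$, Eqs. (9), (10) and Lemma 3 give

$$\mathcal N(w-h^2dY)\big|_{t_1}\le\Lambda h^{5/2}. \tag{12}$$

Write $Y=q_0\varphi_X+r$ with $r\perp\varphi_X$. Let

$$S(\tau)=\int_0^\infty e^{\tau s-s^3/3}ds,$$

a multiple of Scorer's function. It solves $S''=\tau S+1$.

**Lemma 4.** At $t=t_1$, as $a\to\infty$,

$$\varepsilon^2q_0\to mS(M),\qquad \varepsilon\dot q_0\to mS'(M),\qquad \varepsilon(\|r_t\|+\|r\|_{H^1})\to0 .$$

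*Proof.* For $t<0$ let $Y_s=\mathcal A(t)^{-1}g$. By (11),

$$\|\partial_t^iY_s\|\le Cv^ie^{-|X|}(1+|X|^{-1-i}),\qquad i\le2 .$$

The difference $\tilde Y=Y-Y_s$ is driven by $-\partial_t^2Y_s-(1-\vartheta)g$. Since $\dot{\mathcal A}\le0$,

$$\big(\|\tilde Y_t\|^2+\langle\mathcal A\tilde Y,\tilde Y\rangle\big)^{1/2}\le Cv(1+X^{-2}).$$

Fix $M'\ge1$. Using $\lambda(X)=-X+O(X^2)$, $\varphi_0=\operatorname{sech}$ and Eq. (2), we obtain at $\tau=-M'$

$$\sqrt{M'}\,\Big|\varepsilon^2q_0-\frac m{M'}\Big|+\varepsilon\big(|\dot q_0|+\|r_t\|+\|r\|_{H^1}\big)\le\frac C{M'^2}+o(1), \tag{13}$$

with $C$ independent of $M'$.

On $-M'\le\tau\le M$ we let the $O$-terms depend on $M$ and $M'$. The quantity

$$e=\|Y_t\|^2+\langle(\mathcal A+(M+2)\varepsilon^2)Y,Y\rangle\ \ge\ \|Y_t\|^2+\varepsilon^2\|Y\|^2$$

obeys $\dot e=O(\varepsilon e+\sqrt e)$. Thus $\|Y_t\|=O(\varepsilon^{-1})$ and $\|Y\|=O(\varepsilon^{-2})$. Since $\partial_t^i\varphi_X=O(v^i)$, projecting the equation gives

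$$\frac{d^2}{d\tau^2}(\varepsilon^2q_0)=\tau\,\varepsilon^2q_0+m+O(\varepsilon^2),\qquad r_{tt}+\mathcal A_Xr=g^\perp+O(\varepsilon^2),$$

where $g^\perp$ is the part of $g$ orthogonal to $\varphi_X$.

By the spectral gap, $\|r_t\|^2+\langle\mathcal A_Xr,r\rangle-2\langle g^\perp,r\rangle+C$ is comparable to $1+\|r_t\|^2+\|r\|_{H^1}^2$, with absolute constants. Its logarithmic derivative is $O(\varepsilon^2)$. The bound on $r$ in (13) therefore persists up to $t_1$.

Any limit $Z$ of $\varepsilon^2q_0-mS$ solves $Z''=\tau Z$. As $\tau\to-\infty$ we have $S=|\tau|^{-1}+O(\tau^{-4})$ and $S'=O(\tau^{-2})$. Hence (13) gives $Z'^2-\tau Z^2\le CM'^{-4}$ at $\tau=-M'$. This expression has derivative $-Z^2\le0$, so the same bound holds at $\tau=-1$. Consequently $|Z(M)|+|Z'(M)|\le C_MM'^{-2}$. Letting $M'\to\infty$ proves the lemma. $\square$

### B. Proof of Theorem 2

Choose $X_2$ with $\int_0^{X_2}\sigma=\Theta-\delta/2$, and let $t_2=X_2/v<T$. On $[t_1,t_2]$ we use Lemma 2 with $\gamma=1$ and $\xi=X$. Thus $\sigma=\sigma(X)$, and $\sigma^2$ is comparable to $X$.

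Put $L=A_h+1-2\operatorname{sech}^2(x-X)$. Equation (9) becomes

$$\ddot w+Lw=F,\qquad \|F\|\le C(h^2+v^2\|w\|+\|w\|_1^2).$$

As for $dY$ above, $J[\psi^i]=O(h)$, so $\|L\psi^i+\sigma^2\psi^i\|\le C\sqrt h$. Also $\|\dot\psi^i\|\le Cv$ and $|\dot\sigma|\le Cv/\sigma$. Define

$$s^i=\langle\dot w,\psi^i\rangle,\qquad z=s+\sigma q,\qquad \mathcal H=\|\dot w\|^2+\langle Lw,w\rangle+\sigma^2\|w\|^2+\sigma^2|q|^2 .$$

Lemma 2(c) gives $\mathcal H\ge\|\dot w\|^2+(\sigma^2-C\sqrt h)\|w\|^2$, and hence $\|w\|_1\le C\sqrt{\mathcal H}/\sigma$. We show that the solution stays in the cone

$$\mathcal H\le\tfrac34|z|^2 . \tag{14}$$

*Entry.* Let $|d|^2=\sum p_jd_j^2>0$. By (12) and Lemma 4, at $t_1$,

$$|z|=\frac{h^2|d|m}{\varepsilon}\big(S'+\sqrt M\,S+o(1)\big),\qquad \mathcal H=\frac{h^4|d|^2m^2}{\varepsilon^2}\big(S'^2+MS^2+o(1)\big),$$

with $S$ and $S'$ evaluated at $M$. Laplace's method gives $S'(M)/S(M)\sim\sqrt M$. For large $M$, therefore, $\mathcal H/|z|^2$ is close to $\frac12$.

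*Invariance.* Put

$$\Gamma=\frac v{\sigma^3}+\frac{h^2}{\sigma|z|}+\frac{|z|}{\sigma^3}.$$

Inside the cone, direct differentiation gives

$$\dot z=\sigma z+O(\Gamma\sigma|z|),\qquad \dot{\mathcal H}=2\sigma^2\langle w,\dot w\rangle+2\sigma^2q\cdot s+O(\Gamma\sigma|z|^2), \tag{15}$$

with constants independent of $M$. We have $2\sigma\langle w,\dot w\rangle\le\|\dot w\|^2+\sigma^2\|w\|^2$ and $4\sigma\,q\cdot s\le|z|^2$. It follows that

$$\dot{\mathcal H}\le\sigma\mathcal H+(\tfrac12+C\Gamma)\sigma|z|^2 .$$

On the boundary of the cone, then,

$$\frac d{dt}\left(\tfrac34|z|^2-\mathcal H\right)\ge(\tfrac14-C\Gamma)\sigma|z|^2 .$$

Fix a small $\Gamma_0>0$. While $\Gamma\le3\Gamma_0$, the cone is invariant, and both $\sigma|z|$ and $|z|/\sigma^3$ grow at logarithmic rate at least $\sigma/2$.

The first term of $\Gamma$ is at most $CM^{-3/2}$ on $[t_1,t_2]$. The second is at most $C/(MS(M))$ at $t_1$ and then decreases. Fix $M$ so large that both are below $\Gamma_0$. The third term is $o(1)$ at $t_1$. Let $t_*$ be the first time at which it equals $\Gamma_0$, or $t_2$ if there is no such time. Then (14) holds on $[t_1,t_*]$.

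*Exit.* The first term of $\Gamma$ contributes $O(\int dX/X)=O(\ln(1/v))$ to $\int_{t_1}^{t_*}\Gamma\sigma\,dt$. By the growth just established, each of the other two contributes at most $2\Gamma_0$. Moreover $\int_0^t\sigma(vs)\,ds=\Phi(t)+O(v)$ for $t\le t_2$. Equation (15) now gives

$$|z(t_*)|\ge c\,v^Ch^2e^{\Phi(t_*)}.$$

Since $|z(t_*)|$ is bounded, $\Phi(t_*)\le\ell+C\ln\ell$. On the other hand,

$$\Phi(t_2)\ge\ell\,\frac{\Theta-\delta/2}{\Theta-\delta}-o(1).$$

Hence $t_*<t_2$, and $|z(t_*)|=\Gamma_0\sigma^3\ge cv$.

Comparing this with (10) gives $\Phi(t_*)\ge\ell-C\ell^{2/3}$. Thus $\Phi(t_*)=\ell+O(\ell^{2/3})$, which is the stated formula for $t_*$. Because $v\ell\ge\delta$, the position $vt_*$ lies in a fixed compact subset of $(0,\infty)$. So $\sigma$ and $|z|$ are bounded below at $t_*$.

In the cone, $|s|\le(1+O(h))\|\dot w\|\le0.9|z|$, so $|q(t_*)|\ge c>0$. Finally, $\bar U$ differs from a profile common to all outgoing bonds by $O(h^2)$, and $\sum_jp_je^i_j=0$. Therefore

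$$q^i(t_*)=\sum_{j\ge2}p_je^i_j\int_0^\infty(u_j-u_2)\,\varphi_X\,dx+o(1).$$

Since $\|\varphi_X\|_{L^1}\le C$, the theorem follows. $\square$

### C. Proof of Theorem 3

Put $k_X=K_0'(-X)=2\operatorname{sech}X$. Let

$$U^X=K_0(x-X)+h\alpha_X\zeta\,\mathbf 1_{j=1},$$

with $\alpha_X$ chosen so that $J[U^X]=k_X$. As in Sec. III B, $\alpha_X=\frac{N-2}2k_X+O(h)$ and $\|A_hU^X+\sin U^X\|\le Ch$.

By the midpoint rule, $\mathcal V(U^X)$ differs from the continuum kink energy 8 by three terms, up to $O(h^2)$:

- the half-links missing next to the vertex contribute $-Nhk_X^2/4$;
- the vertex link contributes $hk_X^2/2$;
- the corrector contributes $h\alpha_Xk_X$.

Their sum gives

$$\mathcal V(U^X)=8+(N-2)h\operatorname{sech}^2X+O(h^2).$$

Near this family, the implicit function theorem gives a continuous decomposition $u=U^X+w$ with $\langle w,\operatorname{sech}(x-X)\rangle=0$. Initially $X=-vT+O(h)$ and $\|w\|_1=O(h)$.

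Define $c_1>0$ by $\operatorname{sech}^2c_1=1-\delta/2$. While $X\le-c_1$ and $\|w\|_1$ is below a small constant, Lemma 2(d) and Taylor's formula give

$$E\ge\mathcal V(u)\ge8+(N-2)h\operatorname{sech}^2X+c\|w\|_1^2-Ch^2 .$$

The conserved energy is

$$E=8\gamma+O(h^2)\le8+(1-\delta)(N-2)h+O(h^2).$$

Hence $\operatorname{sech}^2X\le1-\delta+Ch$ and $\|w\|_1\le C\sqrt h$. Both conditions are strictly improved, so by continuity they hold for all times. $\square$

## V. Conclusions

On a branched lattice the sum rule is necessary for reflectionless transmission, but it is not sufficient. Above the speed $\Theta/\ln a_1$ the picture proposed in Ref. [6] is asymptotically correct for any number of bonds. At fixed speed, the remaining reflection is of exact order $1/a_1$ and is given by Eq. (7). For unequal outgoing couplings the constant $\Theta=\pi(\sqrt3-1)/2$ cannot be lowered. Very slow kinks are stopped by the vertex even when the outgoing bonds are identical.

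The results are asymptotic in the coupling. We have not determined the evolution after the loss of synchrony, or the behaviour at speeds between the ranges of Theorems 2 and 3. Graphs with loops are also not treated.

## References

[1] K. Nakajima, Y. Onodera and Y. Ogawa, J. Appl. Phys. **47**, 1620 (1976).

[2] J.-G. Caputo and D. Dutykh, Phys. Rev. E **90**, 022912 (2014); D. Dutykh and J.-G. Caputo, arXiv:1506.02405.

[3] H. Susanto et al., *Soliton and breather splitting on star graphs from tricrystal Josephson junctions*, arXiv:1906.04901.

[4] Z. Sobirov, D. Babajanov, D. Matrasulov, K. Nakamura and H. Uecker, *Sine-Gordon solitons in networks: Scattering and transmission at vertices*, arXiv:1511.02314.

[5] K. Nakamura, Z. A. Sobirov, D. U. Matrasulov and S. Sawada, arXiv:1105.4226.

[6] M. E. Akramov, J. R. Yusupov, I. N. Askerzade and D. U. Matrasulov, *Discrete sine-Gordon equation on metric graphs: A simple model for Josephson junction networks*, arXiv:2301.05446.

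[7] Q. Chauleur, *Continuum limit of the discrete nonlinear Klein-Gordon equation*, arXiv:2402.13663.

[8] J. Angulo Pava and R. G. Plaza, arXiv:2101.02173.

[9] A. Kairzhan and D. E. Pelinovsky, arXiv:1710.01178; see also A. Kairzhan, D. E. Pelinovsky and R. H. Goodman, arXiv:1902.03612.

[10] T. Erneux and P. Mandel, SIAM J. Appl. Math. **46**, 1 (1986); G. J. M. Marée, SIAM J. Appl. Math. **56**, 889 (1996).

[11] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[12] Y. Martel, F. Merle and T.-P. Tsai, Commun. Math. Phys. **231**, 347 (2002).

[13] D. B. Henry, J. F. Perez and W. F. Wreszinski, Commun. Math. Phys. **85**, 351 (1982).
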